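\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\db}{\overline{\partial}}
\newcommand{\dbs}{\overline{\partial}^{\ast}}
\newcommand{\Lie}{\mathcal{L}_{\xi}}

\begin{document}
\title[The Laplace--Dolbeault formula on Sasakian manifolds]
{A short proof of the Laplace--Dolbeault formula on Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a Sasakian manifold, the Hodge Laplacian differs from twice the Dolbeault
Laplacian by explicit terms involving the Reeb field and the Lefschetz
operators. We give a short, self-contained proof of this formula of Habib,
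Richardson and Wolak, and of the accompanying relation between the two
Dolbeault Laplacians, on all differential forms. Once $d$ and $\delta$ are
projected to horizontal forms, the proof consists of two commutators and one
product of $2\times 2$ matrices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A large part of K\"ahler geometry carries over to the odd-dimensional
manifolds introduced by Sasaki \cite{Sasaki}; see \cite{BG}. The identity
$\Delta=2\Delta_{\db}$ does not, since the Dolbeault operators of such a
manifold take no derivative along the Reeb flow. Motivated by the AdS/CFT
correspondence, Schmude \cite{Schmude} found a substitute on Sasaki--Einstein
manifolds, and Habib, Richardson and Wolak \cite{HRW} recently treated all
Sasakian manifolds. The purpose of this note is to simplify the proof of their
main theorem.

A Sasakian manifold $(M^{2n+1},g,\xi)$ is a Riemannian manifold, with
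Levi-Civita connection $\nabla$ and a unit Killing field $\xi$, for which
$\eta=\xi^\flat$ and $\phi=\nabla\xi$ obey
\begin{equation}\label{eq:sasaki}
\phi^2=-I+\eta\otimes\xi,\qquad (\nabla_X\phi)Y=\eta(Y)X-g(X,Y)\xi .
\end{equation}
A complex differential form is \emph{horizontal} if $\xi\lrcorner$ annihilates
it. A horizontal $1$-form $\theta$ has type $(1,0)$ if
$\theta\circ\phi=i\theta$, and type $(0,1)$ if $\theta\circ\phi=-i\theta$. Let
$\Omega^{r,s,0}$ be the space of horizontal forms of type $(r,s)$, and let
$\Omega^{r,s,1}=\eta\wedge\Omega^{r,s,0}$. The operators $\partial$ and $\db$
are the components of $d$ that shift $(r,s,t)$ by $(1,0,0)$ and $(0,1,0)$. They
extend the differentials of Kohn and Rossi \cite{KR} to all forms. We write
$\{A,B\}=AB+BA$ and $\delta=d^\ast$, and we put
\begin{gather*}
\omega=\tfrac12 d\eta,\qquad L=\omega\wedge,\qquad \Lambda=L^\ast,\qquad
H=[\Lambda,L],\\
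\Delta=\{d,\delta\},\qquad \Delta_\partial=\{\partial,\partial^\ast\},\qquad
\Delta_{\db}=\{\db,\dbs\}.
\end{gather*}

\begin{remark}
These are the conventions of \cite{HRW}. Adjoints are formal adjoints, so $M$
need not be compact.
\end{remark}

The result to be proved is \cite[Theorem 2]{HRW}.

\begin{theorem}\label{thm:main}
On every Sasakian manifold $(M^{2n+1},g,\xi)$, the following identities hold
on all differential forms:
\begin{align}
\Delta_\partial&=\Delta_{\db}-2iH\Lie,\label{eq:first}\\
\Delta&=2\Delta_{\db}-2iH\Lie+2i\eta\wedge(\dbs-\partial^\ast)
+2i\xi\lrcorner(\db-\partial)\notag\\
&\qquad+4L\Lambda+4\eta\wedge\xi\lrcorner H-\Lie^2.\label{eq:second}
\end{align}
\end{theorem}

Formulas of this kind have been approached in three ways.

\begin{enumerate}
\item[(I)] One can work on all forms from the start. In \cite{HRW}, the
K\"ahler identities are reached through a comparison of $\nabla_\xi$ with
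$\Lie$, expressions for $\partial$ and $\db$ in a normal frame, and a twisted
differential $d^c$. Each of these carries correction terms in $\eta$, which
drop out at the end. Schmude \cite{Schmude} uses instead the Lefschetz
decomposition and Weil's formula for the Hodge star of a primitive form.

\item[(II)] Ornea and Verbitsky \cite{OV} determine the Lie superalgebra
generated by the natural operators, by means of the theory of differential
operators on graded commutative algebras.

\item[(III)] One can regard a form as a pair of horizontal forms and write $d$
as a matrix, following Rumin \cite{Rumin00}. The resulting matrix for $\Delta$
appears in Kitaoka's paper \cite[Section 5]{Kitaoka}, where the K\"ahler
identities on horizontal forms are taken as known. For those identities, see
Tanaka \cite{Tanaka}, Rumin \cite{Rumin94} and Stromenger \cite{Stromenger}.
On the Heisenberg group, M\"uller, Peloso and Ricci \cite[Section 1]{MPR}
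already give Theorem~\ref{thm:main} in matrix form, using an explicit
left-invariant frame.
\end{enumerate}

The third approach is the closest to ours, and we borrow its matrices. What we
shorten is the input that it needs. In Section~\ref{sec:differentials}, we
project the Riemannian formulas for $d$ and $\delta$ to horizontal forms
\emph{before} computing any commutator. No correction term then appears, and
the same pair of formulas yields both the splitting of $d$ into types and the
K\"ahler identity. In Section~\ref{sec:laplacians}, a single commutator with
$\Lambda$ takes the place of the usual list of relations among $\partial$,
$\db$ and their adjoints, and a matrix product finishes the proof. We use no
Hodge star, Lefschetz decomposition, normal frame, torsion or curvature, and we
quote no K\"ahler identity. Apart from elementary exterior calculus, the only
facts assumed are the formulas
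\begin{equation}\label{eq:riemannian}
d=\sum_a f_a^\flat\wedge\nabla_{f_a},\qquad
\delta=-\sum_a f_a\lrcorner\nabla_{f_a},
\end{equation}
valid for any local orthonormal frame $\{f_a\}$ of a Riemannian manifold
\cite[Chapter 1]{Besse}.

The gain lies in the economy of the argument, and we claim none of the
intermediate identities as new. The use of a connection on $\xi^\perp$ for
which $\phi$ is parallel goes back to Tanaka \cite{Tanaka}. The commutator in
Proposition~\ref{prop:kahler} is modelled on the textbook computation for
K\"ahler manifolds \cite{Moroianu}. Commuting $\Lambda$ with the square of a
differential is the device behind the Akizuki--Nakano identity \cite{AN}; see
also \cite[Section 2.3]{OV}.

The remainder of the note is not needed for Theorem~\ref{thm:main}. At the end
of Section~\ref{sec:laplacians}, we recover the formulas for the Dolbeault
operators induced by the K\"ahler cone. In Section~\ref{sec:estimate}, we read
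off an eigenvalue estimate and test it on the round sphere.

\section{Horizontal differentials and the K\"ahler identity}
\label{sec:differentials}

Because $\xi$ is Killing, $\phi$ is skew-symmetric and
$\omega(X,Y)=g(\phi X,Y)$. From $\phi^2\xi=0$ we then get
$\nabla_\xi\xi=\phi\xi=0$, and $\omega$ is horizontal of type $(1,1)$. The flow
of $\xi$ preserves $g$ and $\xi$, and hence also $\eta$, $\phi$ and $\omega$.
Consequently $\Lie^\ast=-\Lie$, and $\Lie$ preserves types and commutes with
all the operators considered below.

Every form is uniquely $\alpha+\eta\wedge\beta$ with $\alpha,\beta$ horizontal,
and its squared norm is $|\alpha|^2+|\beta|^2$. We identify it with the column
$\binom{\alpha}{\beta}$, so that operators become $2\times2$ matrices and
adjoints are computed by transposing and taking the adjoint of each entry. The
operators $L$, $\Lambda$, $H$ and $\Lie$ act on $\alpha$ and $\beta$ separately
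and in the same way. Let $P(\alpha+\eta\wedge\beta)=\alpha$, let $d_h=Pd$ on
horizontal forms, and let $\delta_h=d_h^\ast$.

\begin{lemma}\label{lem:matrix}
We have
\begin{equation}\label{eq:matrices}
d=\begin{pmatrix} d_h&2L\\ \Lie&-d_h\end{pmatrix},\qquad
\delta=\begin{pmatrix} \delta_h&-\Lie\\ 2\Lambda&-\delta_h\end{pmatrix},\qquad
d_h^2=-2L\Lie .
\end{equation}
\end{lemma}

\begin{proof}
For horizontal $\alpha$, Cartan's formula reads
$\xi\lrcorner d\alpha=\Lie\alpha$, so that
$d\alpha=d_h\alpha+\eta\wedge\Lie\alpha$. For horizontal $\beta$, it follows
that $d(\eta\wedge\beta)=2L\beta-\eta\wedge d_h\beta$. This gives the first
matrix, and the second is its adjoint. The last identity is the upper left
entry of $d^2=0$.
\end{proof}

The off-diagonal entries of $d$ change the index $t$, so they contribute
nothing to $\partial$ and $\db$. Therefore
\begin{equation}\label{eq:diagonal}
A(\alpha+\eta\wedge\beta)=A\alpha-\eta\wedge A\beta
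\qquad\text{for } A=\partial,\ \db,\ \partial^\ast,\ \dbs .
\end{equation}
In particular, $\Delta_\partial$ and $\Delta_{\db}$ also act on $\alpha$ and
$\beta$ separately and in the same way. The next statement is the only one in
which the second condition of \eqref{eq:sasaki} is used.

\begin{proposition}\label{prop:kahler}
On horizontal forms, $d_h=\partial+\db$ and
\begin{equation}\label{eq:kahler}
[\delta_h,L]=i(\partial-\db),\qquad [\Lambda,d_h]=i(\dbs-\partial^\ast).
\end{equation}
\end{proposition}

\begin{proof}
Projecting $\nabla$ orthogonally gives a metric connection $\nabla^h$ on
$\xi^\perp$. Horizontal forms ignore the $\xi$-components of their arguments,
so $\nabla^h_X$ acts on them as $P\nabla_X$. For $Y\perp\xi$, the vector
$(\nabla_X\phi)Y=-g(X,Y)\xi$ projects to zero, whence $\nabla^h\phi=0$. Thus
$\nabla^h_X$ preserves types and commutes with $L$.

Take any local orthonormal frame $\{e_k\}$ of $\xi^\perp$, with dual coframe
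$\{e^k\}$. Apply \eqref{eq:riemannian}, in the frame $\{\xi,e_k\}$, to a
horizontal form $\alpha$, and project by $P$, which commutes with $e^k\wedge$
and $e_k\lrcorner$. The terms involving $\xi$ disappear, because
$P(\eta\wedge\nabla_\xi\alpha)=0$ and
$\xi\lrcorner\nabla_\xi\alpha=\nabla_\xi(\xi\lrcorner\alpha)=0$. Since
$\delta_h=P\delta$ by \eqref{eq:matrices}, we are left with
\[
d_h=\sum_k e^k\wedge\nabla^h_{e_k},\qquad
\delta_h=-\sum_k e_k\lrcorner\nabla^h_{e_k}.
\]
Write $e^k=\theta^k+\overline{\theta^k}$ with $\theta^k$ of type $(1,0)$. The
first formula shows that $d_h=\partial+\db$, with
$\partial=\sum_k\theta^k\wedge\nabla^h_{e_k}$ and
$\db=\sum_k\overline{\theta^k}\wedge\nabla^h_{e_k}$. As
$e_k\lrcorner\omega=-e^k\circ\phi=-i(\theta^k-\overline{\theta^k})$, the second
formula gives
\[
[\delta_h,L]=-\sum_k(e_k\lrcorner\omega)\wedge\nabla^h_{e_k}
=i(\partial-\db).
\]
The other identity in \eqref{eq:kahler} is the adjoint of this one.
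\end{proof}

\section{Comparison of the Laplacians}\label{sec:laplacians}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On horizontal forms, take the commutator of $\Lambda$ with
$d_h^2=-2L\Lie$. By Proposition~\ref{prop:kahler},
\[
-2H\Lie=\{[\Lambda,d_h],d_h\}
=i(\Delta_{\db}-\Delta_\partial)+i\{\partial,\dbs\}-i\{\db,\partial^\ast\}.
\]
The left side preserves types, while the three terms on the right shift them by
$(0,0)$, $(1,-1)$ and $(-1,1)$. So the last two terms vanish, and what remains
is \eqref{eq:first} on horizontal forms. It then holds on all forms, because
both of its sides act on $\alpha$ and $\beta$ separately. We also obtain
\[
\{d_h,\delta_h\}=\Delta_\partial+\Delta_{\db}=2\Delta_{\db}-2iH\Lie .
\]
Now multiply the matrices \eqref{eq:matrices}, and insert this identity,
\eqref{eq:kahler} and $\Lambda L=L\Lambda+H$:
\begin{align}
\Delta&=\begin{pmatrix}
\{d_h,\delta_h\}-\Lie^2+4L\Lambda&2[\delta_h,L]\\[2pt]
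2[\Lambda,d_h]&\{d_h,\delta_h\}-\Lie^2+4\Lambda L\end{pmatrix}\notag\\[4pt]
&=2\Delta_{\db}-2iH\Lie-\Lie^2+4L\Lambda+
\begin{pmatrix}0&2i(\partial-\db)\\[2pt] 2i(\dbs-\partial^\ast)&4H\end{pmatrix}.
\label{eq:hodgematrix}
\end{align}
The last matrix sends $\alpha+\eta\wedge\beta$ to
\[
2i(\partial-\db)\beta+2i\eta\wedge(\dbs-\partial^\ast)\alpha
+4\eta\wedge H\beta .
\]
By \eqref{eq:diagonal}, these three terms are the values on
$\alpha+\eta\wedge\beta$ of the operators $2i\xi\lrcorner(\db-\partial)$,
$2i\eta\wedge(\dbs-\partial^\ast)$ and $4\eta\wedge\xi\lrcorner H$,
respectively. Hence \eqref{eq:hodgematrix} is \eqref{eq:second}.
\end{proof}

\begin{remark}
The proof did not need the explicit value of $H$, which on $m$-forms is
\begin{equation}\label{eq:H}
H=n-m+\eta\wedge\xi\lrcorner .
\end{equation}
To see this, write $\omega=\sum_{j=1}^n u^j\wedge v^j$ in an orthonormal
coframe and put $L_j=u^j\wedge v^j\wedge$. Then $[L_j^\ast,L_k]=0$ for
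$j\neq k$, and $[L_j^\ast,L_j]$ multiplies a monomial by $1$ minus the number
of factors $u^j,v^j$ that it contains. Summing over $j$ gives \eqref{eq:H}.
\end{remark}

The K\"ahler cone induces a second pair of differentials on $M$, namely
$\partial_C=\partial+L\xi\lrcorner$ and $\db_C=\db+L\xi\lrcorner$. The formulas
of \cite{Schmude} and \cite[Section 3]{HRW} for their Laplacians follow from
one more matrix product.

\begin{corollary}
On every Sasakian manifold $(M^{2n+1},g,\xi)$,
\begin{align*}
\Delta_{\partial_C}&=\Delta_{\db_C}-2iH\Lie
+i\eta\wedge(\dbs_C+\partial_C^\ast)-i(\db_C+\partial_C)\xi\lrcorner,\\
\Delta&=2\Delta_{\db_C}-2iH\Lie-\Lie^2+2L\Lambda+2H\eta\wedge\xi\lrcorner
+2i(\eta\wedge\dbs_C-\db_C\,\xi\lrcorner).
\end{align*}
\end{corollary}

\begin{proof}
Separating types in \eqref{eq:kahler} gives $[\dbs,L]=i\partial$ and
$[\Lambda,\db]=-i\partial^\ast$. Thus
\[
\db_C=\begin{pmatrix}\db&L\\0&-\db\end{pmatrix},\qquad
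\Delta_{\db_C}=\begin{pmatrix}\Delta_{\db}+L\Lambda&i\partial\\
-i\partial^\ast&\Delta_{\db}+\Lambda L\end{pmatrix},
\]
and $\Delta_{\partial_C}$ is the complex conjugate of $\Delta_{\db_C}$. By
\eqref{eq:first} and \eqref{eq:hodgematrix},
\begin{align*}
\Delta_{\partial_C}-\Delta_{\db_C}&=-2iH\Lie+
\begin{pmatrix}0&-id_h\\ i\delta_h&0\end{pmatrix},\\
\Delta-2\Delta_{\db_C}&=-2iH\Lie-\Lie^2+2L\Lambda+
\begin{pmatrix}0&-2i\db\\ 2i\dbs&2H\end{pmatrix}.
\end{align*}
These are the stated formulas, since $\db_C\,\xi\lrcorner$ and
$\eta\wedge\dbs_C$ send $\alpha+\eta\wedge\beta$ to $\db\beta$ and
$\eta\wedge\dbs\alpha$, and likewise for their conjugates.
\end{proof}

\section{An eigenvalue estimate and the round sphere}\label{sec:estimate}

For $m<n$ and $q\leq0$, the bound $\lambda\geq-q(n-m)$ is proved in
\cite[Theorem 5]{HRW} with the help of powers of $L$. The usual
Akizuki--Nakano argument, applied directly to \eqref{eq:first}, gives twice
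that bound.

\begin{corollary}\label{cor:estimate}
Let $(M^{2n+1},g,\xi)$ be a compact Sasakian manifold, and let $\sigma$ be a
nonzero $m$-form with $\Delta_{\db}\sigma=\lambda\sigma$ and
$\Lie\sigma=iq\sigma$, where $q\leq0$. Then $\lambda\geq-2q(n-m)$.
\end{corollary}

\begin{proof}
By \eqref{eq:first} and \eqref{eq:H},
\[
0\leq\|\partial\sigma\|^2+\|\partial^\ast\sigma\|^2
=\bigl(\lambda+2q(n-m)\bigr)\|\sigma\|^2+2q\|\xi\lrcorner\sigma\|^2 ,
\]
and the last term is nonpositive.
\end{proof}

Equality occurs on the unit sphere $\mathbb S^{2n+1}\subset\mathbb C^{n+1}$,
with $\xi(z)=iz$, for every $m<n$. Let $\Gamma$ be the restriction of
$d\overline z_0\wedge\dots\wedge d\overline z_m$ to the sphere, and let
$\sigma=\xi\lrcorner\Gamma$. This is a nonzero horizontal form of type $(0,m)$,
with $q=-(m+1)$. The horizontal part of $d\sigma=\Lie\Gamma=iq\Gamma$ has type
$(0,m+1)$, so $\partial\sigma=0$, and $\partial^\ast\sigma=0$ for reasons of
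type. Then \eqref{eq:first} gives $\Delta_{\db}\sigma=-2q(n-m)\sigma$. For
$m=0$, formula \eqref{eq:second} returns $\Delta\sigma=(2n+1)\sigma$, the
familiar eigenvalue of a linear function on $\mathbb S^{2n+1}$.

\end{document}
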